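# Bosonization of One-Dimensional Exclusons at Positive Temperature, in Real Time and Infinite Volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the one-dimensional ideal gas of exclusion statistics $\lambda$, realized by the Calogero–Sutherland Hamiltonian, bosonizes in its Gibbs state as $T\to0$. This holds for every real $\lambda>0$ and uniformly in the volume, so the thermodynamic limit may be taken first. On the thermal length scale, the microscopic density and current acquire the commutators, the real-time dynamics and the thermal statistics of the $c=1$ boson of radius $1/\sqrt\lambda$. The description is valid for all times $t\ll T^{-2}$, and no longer window is possible uniformly in the volume. On the thermal time scale it survives Luttinger-type interactions of any repulsive strength and of range $T^{-1/2}\ll R\lesssim T^{-1}$, with an explicit effective statistics.

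---

Fractional exclusion statistics [1] offers a model for the fixed point of a non-Fermi liquid. Wu and Yu [2,3] argued that the one-dimensional ideal excluson gas (IEG) becomes a free boson at low temperature, and so represents Haldane's Luttinger liquid [4]. Their derivation passes to auxiliary fermions, linearizes the dispersion, and replaces commutators by ground-state expectation values. The errors in these steps were not estimated. They are hardest to control when the length $L$ goes to infinity at $T>0$, because the number of excitations and the neglected energy are then both extensive.

Other work has approached the problem from several sides. The Calogero–Sutherland model [5] realizes the IEG microscopically [6], and its ground-state dynamical correlations are known for rational $\lambda$ [7]. Its collective field theory has been developed [8], as has the phenomenology of nonlinear Luttinger liquids [9]. Gaussian density fluctuations are proved for all $\lambda$, but in the ground state and at equal or imaginary times [10]. For lattice fermions, Luttinger behavior is proved at weak coupling [11]. The closest real-time theorem, by Porta, Scola and Singh [12], gives the mean response at weak coupling when $T$ is small compared with the cube of the probe frequency. Bulchandani and Essler [13] recently found an exact transport equation for the Calogero gas, which does not by itself determine the thermal fluctuations.

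In this Letter we prove that *the IEG bosonizes at wave numbers and frequencies of order $T$, for every $\lambda>0$ and uniformly in the volume*. The proof applies to the actual particle density and current, and to multi-time correlations of every order. It also gives the time scale on which bosonization holds, and it extends to non-ideal gases for which no exact solution is known. The limiting formulas are those expected from [2,4]. To our knowledge, they have not previously been proved in this regime for a strongly interacting microscopic gas.

Take $N$ bosons on a ring of length $L$, with
$$H=-\sum_j\partial_j^2+\sum_{j<k}\frac{2\lambda(\lambda-1)(\pi/L)^2}{\sin^2[\pi(x_j-x_k)/L]} .$$
We use the following standard facts [5]. The ground state is $\Psi_0\propto\prod_{j<k}|\sin[\pi(x_j-x_k)/L]|^\lambda$. The operator is defined by closing its quadratic form on $\mathcal D=\Psi_0\times\{\text{smooth symmetric functions}\}$. It has a complete set of eigenfunctions, one for each integer sequence $\kappa_1\ge\dots\ge\kappa_N$, with
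$$E=\sum_jk_j^2,\qquad P=\sum_jk_j,\qquad k_j=\frac{2\pi}{L}\Big[\kappa_j+\frac\lambda2(N+1-2j)\Big].\tag{1}$$
This is the spectrum of the IEG [6]. At density $d=N/L$ the sound velocity is $v_s=2\pi\lambda d$.

From now on, lengths are measured in units of $v_s/T$ and times in units of $1/T$. The ring has length $\ell=LT/v_s$, and the mean particle spacing is $\varepsilon=\ell/N=T/(2\pi\lambda d^2)$. Wave numbers run over $(2\pi/\ell)\mathbb Z$. The Hamiltonian factorizes as $(H-E_0)/T=h_0\equiv h_0(1)$, where
$$h_0(\chi)=\frac{\varepsilon}{2\pi\lambda}\sum_jA_j^\dagger\chi(x_j)A_j,\qquad A_j=\partial_j-\lambda\sum_{k\ne j}c(x_j-x_k),\qquad c(x)=\frac\pi\ell\cot\frac{\pi x}\ell .$$
Until interactions are added, $h=h_0$. We write
$$\omega=e^{-h}/\mathrm{Tr}\,e^{-h},\qquad \langle X\rangle=\mathrm{Tr}\,\omega X,\qquad \alpha_t(X)=e^{ith}Xe^{-ith}.$$

The density and the current are
$$\rho(f)=\sum_jf(x_j)-\frac1\varepsilon\int f,\qquad I(g)=-\frac{i\varepsilon}{\pi\lambda}G(g),\qquad G(g)=\sum_j\Big[g(x_j)\partial_j+\tfrac12g'(x_j)\Big].$$
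For a real pair $\xi=(f,g)$, put $\Phi(\xi)=\rho(f)+I(g)$ and $W(\xi)=e^{i\Phi(\xi)}$.

All limits are taken along an *arbitrary* sequence of systems with $\varepsilon\to0$ and $\ell\ge1$. The results are therefore uniform in $\ell$, and $L\to\infty$ may precede $T\to0$. Constants $C$ do not depend on the member of the sequence.

Test functions contain only wave numbers $|q|\le\Lambda$, with $\Lambda$ arbitrary but fixed. We call them *local* if $\|\xi\|_1\le C$, and *admissible* if $\|\xi\|_\infty+\|\xi'\|_1\le C$. By Bernstein's inequalities [14], local functions are admissible, derivatives of admissible functions are local, and $|\partial|$ preserves locality. We write $X\approx Y$ if $\|X-Y\|_\omega\to0$, where $\|X\|_\omega^2=\langle X^\dagger X+XX^\dagger\rangle$.

The free boson is specified, for $\xi=(f,g)$ and $\eta=(\tilde f,\tilde g)$, by
$$\mathcal L\xi=(g',f'),\qquad \Omega(q)=|q|,\qquad (\xi|\eta)=\frac1{\pi\lambda}\int(f\tilde f+g\tilde g).\tag{2}$$
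The operator $\mathcal L$ is antisymmetric for this product, and $\mathcal L^2=-\Omega^2$. Define
$$\xi_t=e^{t\mathcal L}\xi,\qquad\sigma(\xi,\eta)=-(\xi|\mathcal L\eta),\qquad Q(\xi,\eta)=\big(\xi\big|\tfrac\Omega2\coth\tfrac\Omega2\;\eta\big),$$
with the mode $q=0$ omitted from $Q$. We abbreviate $Q(\xi,\xi)$ to $Q(\xi)$.

Our main result is that *for every $\lambda>0$ and all local $\xi,\eta$,*
$$W(\xi)W(\eta)\approx e^{-i\sigma(\xi,\eta)/2}\,W(\xi+\eta),\tag{3}$$
$$\alpha_t(W(\xi))\approx W(\xi_t)\qquad\text{whenever }\varepsilon t\to0,\tag{4}$$
$$\langle W(\xi)\rangle=\Theta(\bar g)\,e^{-Q(\xi)/2}+o(1),\qquad\Theta(\bar g)=\frac{\sum_{J\in2\mathbb Z}e^{-\pi J^2/2\lambda\ell+i\bar gJ/\lambda}}{\sum_{J\in2\mathbb Z}e^{-\pi J^2/2\lambda\ell}},\tag{5}$$
*where $\bar g$ is the mean of $g$ on the ring. For any fixed number of local pairs $\xi^k=(f^k,g^k)$ and times $t_k=o(1/\varepsilon)$,*
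$$\Big\langle\prod_k\alpha_{t_k}(W(\xi^k))\Big\rangle=\Theta\Big(\sum_k\bar g^k\Big)\exp\Big[-\frac12Q\Big(\sum_k\xi^k_{t_k}\Big)-\frac i2\sum_{k<l}\sigma(\xi^k_{t_k},\xi^l_{t_l})\Big]+o(1).\tag{6}$$

By (3), the fields $(\rho\pm I)/2$ become commuting chiral currents of level $1/\lambda$. The factor $\Theta$ is the sum over persistent currents of the compact boson of [2] at fixed particle number, and it tends to 1 as $\ell\to\infty$. In the original units, at fixed density, the condition in (4) is $t\ll T^{-2}$.

The proof has three parts. We first bound density fluctuations by the energy per unit length. We then show that the nonlinear terms in the exact equations of motion are small, which gives (3) and (4). Last, we deduce (5) from the Kubo–Martin–Schwinger (KMS) condition. Operator identities are verified on $\mathcal D$, which is preserved by $h$, $\Phi$ and $W$, and extend by continuity to the form domain.

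We start from an operator version of the loop equation of random matrix theory [10]. Let $Y(x)=y_0(x)+\sum_ky(x,x_k)$ with $y_0$ and $y$ smooth. The kernel $\Delta_Y(x,x')=[Y(x)-Y(x')]c(x-x')$ is smooth on the diagonal. Expanding $A_j$ gives
$$\sum_j\big[A_j^\dagger Y(x_j)+Y(x_j)A_j\big]=-\sum_j\partial_2y(x_j,x_j)-D[Y],\tag{7}$$
$$D[Y]=(1-\lambda)\sum_jY'(x_j)+\lambda\sum_{j,k}\Delta_Y(x_j,x_k).$$
Put $\rho_q=\sum_je^{iqx_j}$ and $a=(1-\lambda)\varepsilon/2\pi\lambda$. For $q>0$, a geometric sum gives
$$\Delta_{e^{iqx}}=\frac{2\pi i}\ell\,{\sum_{0\le p\le q}}'e^{ipx+i(q-p)x'},\qquad D[e^{iqx}]=\frac{2\pi i\lambda}\varepsilon\Big[(1+aq)\rho_q+\frac\varepsilon\ell\sum_{0<p<q}\rho_p\rho_{q-p}\Big].\tag{8}$$
The prime gives the two end terms weight $\frac12$.

Now define
$$F_K(x)=\frac1\ell\sum_{0<q\le K}\rho_qe^{-iqx},\qquad Z_K=\int|F_K|^2,\qquad S_K=\sum_j|F_K(x_j)|^2 .$$
In Fourier modes,
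$$S_K=\frac{Z_K}\varepsilon+\frac2{\ell^2}\,\mathrm{Re}\sum_{0<p<q\le K}\rho_{-q}\rho_p\rho_{q-p}.$$
The same cubic sum appears in $D[Y]$ for $Y=\mathrm{Im}\,\bar F_K$. If $|a|K\le\frac14$, then (8) yields
$$D[Y]=\frac{\pi\lambda}\varepsilon\Big[Z_K+\varepsilon S_K+\frac{2a}\ell\sum_{0<q\le K}q|\rho_q|^2\Big]\ge\pi\lambda\Big(\frac{Z_K}{2\varepsilon}+S_K\Big).$$
For this $Y$, the first term on the right of (7) is $(N/\ell)\sum_{0<q\le K}q\le NK^2/2\pi$. Also $\sum_jY(x_j)^2\le S_K$. Expanding the nonnegative operator $\sum_j[A_j+\frac{\pi\lambda}2Y(x_j)]^\dagger[A_j+\frac{\pi\lambda}2Y(x_j)]$ therefore gives
$$\frac{\pi\lambda}8\,(Z_K+\varepsilon S_K)\le h_0+\frac{\ell K^2}{8\pi}.\tag{9}$$
Thus *the excitation energy controls both quadratic and cubic density fluctuations*. This plays the role that the positive-density Lieb–Thirring inequality [15] plays for free fermions.

The energy itself is bounded from the spectrum. Let $J=2\sum_j\kappa_j/N$, so that $I(1)=J/\lambda$. We use $\sum\kappa_j^2\ge NJ^2/4$ and
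$$\sum_j(N+1-2j)\kappa_j=\sum_nn(N-n)(\kappa_n-\kappa_{n+1}).$$
Then (1) gives
$$h_0\ge\frac{\pi J^2}{2\lambda\ell}+\frac\pi\ell\sum_{n=1}^{N-1}\min(n,N-n)\,(\kappa_n-\kappa_{n+1}).\tag{10}$$
For fixed differences $\kappa_n-\kappa_{n+1}$, the number $J$ runs over a coset of $2\mathbb Z$. Hence, for each fixed $s>0$,
$$\mathrm{Tr}\,e^{-sh_0}\le C\sqrt\ell\prod_{n\ge1}(1-e^{-s\pi n/\ell})^{-2}\le e^{C\ell}.$$
Jensen's inequality gives $e^{\langle h\rangle/2}\le\mathrm{Tr}\,e^{-h/2}/\mathrm{Tr}\,e^{-h}$, and so
$$\langle h_0\rangle\le C\ell\mathcal E,\qquad\mathcal E=1.\tag{11}$$
We keep the symbol $\mathcal E\ge1$ because the non-ideal gas needs a larger value. The estimates below require only $\varepsilon\mathcal E\to0$.

For a multiplier $m(q)$ of total variation $V(m)$, put $n_m(x)=\ell^{-1}\sum_{q\ne0}m(q)\rho_qe^{-iqx}$. Summation by parts writes $n_m$ as a combination of the $F_K$ and $\bar F_K$ with total weight at most $V(m)$. If $m$ is supported in $|q|\le C\sqrt{\mathcal E}$, then (9), (11) and translation invariance give
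$$\langle|n_m(x)|^2\rangle+\frac1N\Big\langle\sum_j|n_m(x_j)|^2\Big\rangle\le CV(m)^2\mathcal E.\tag{12}$$
If $m$ is supported in a fixed interval, we also have
$$\varepsilon\langle|n_m(x)|^3\rangle\le CV(m)^3\mathcal E.\tag{13}$$

To prove (13), take a smooth, even, compactly supported $\vartheta$ equal to 1 on a symmetric interval containing the support. Let $\check\vartheta$ be its inverse Fourier transform on the line. Bounding one factor of $n_\vartheta$ by absolute values gives
$$\varepsilon\int|n_\vartheta|^3\le\int|n_\vartheta|^2+\varepsilon\int_{\mathbb R}dy\,|\check\vartheta(y)|\sum_j|n_\vartheta(x_j+y)|^2 .$$
Since $V(\vartheta e^{-iqy})\le C(1+|y|)$, the expectation is at most $C\ell\mathcal E$ by (12). M. Riesz's theorem [14] says that projection onto any interval of Fourier modes is bounded on $L^3$ by a universal constant. This gives (13) for each $F_K$, and then for $n_m$ by Minkowski's inequality.

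We next show that these bounds persist when the $W$'s act on the state. Call a unitary $U$ a *deformation* if
$$(U\Psi)(x_1,\dots,x_N)=\prod_je^{i\theta(x_j)}\varphi'(x_j)^{1/2}\;\Psi(\varphi(x_1),\dots,\varphi(x_N)),$$
with $\|\theta'\|_\infty\le C$ and $\|\varphi-\mathrm{id}\|_{C^2}\le C\varepsilon$. Inverses and products of deformations are deformations. So is $W(\xi)$ for admissible $\xi$: here $\varphi$ is the time-one flow of $\varepsilon g/\pi\lambda$, and $\theta$ is, up to a constant, the average of $f$ along the flow. In the state $\langle X\rangle_U=\langle U^\dagger XU\rangle$, the points $y_j=\varphi(x_j)$ have the Gibbs distribution.

Call $m$ *regular* if it is supported in a fixed interval, $qm$ is continuous, and $V(m)+V((qm)')\le C$. We claim that for regular $m$, local $\zeta$ and every $x$,
$$\big\langle|n_m(x)|^2+\varepsilon|n_m(x)|^3\big\rangle_U\le C\mathcal E,\qquad\langle h_0(|\zeta|)\rangle_U\le C\mathcal E,\qquad\varepsilon\Big\langle\sum_j|\zeta(x_j)|\Big\rangle_U\le C.\tag{14}$$

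For the first bound, let $m_0(q)=(1-|q|)_+e^{-|q|}$. Its kernel on the line is the convolution of the Fejér and Poisson kernels, and is comparable to $(1+x^2)^{-1}$. Let $\Pi$ be its periodization, and put
$$\mathcal N(x)=\varepsilon\sum_k\Pi(x-y_k)=1+\varepsilon n_{m_0}(x).$$
The second and third moments of $\mathcal N$ are bounded by (12) and (13). For regular $m$, two integrations by parts in $q$ and Poisson summation bound the derivative of the kernel of $n_m$ by $C\Pi$. Moving all particles from $y_j$ to $x_j$ thus changes $n_m(x)$ by at most $C\mathcal N(x)$. This proves the first bound.

For the other two, differentiation gives $A_jU=\varphi'(x_j)UA_j+b_jU$, where
$$b_j=i\theta'(x_j)+\frac{\varphi''(x_j)}{2\varphi'(x_j)}+\lambda\sum_{k\ne j}\big[\varphi'(x_j)c(y_j-y_k)-c(x_j-x_k)\big].$$
Let $\tilde c$ be the bounded odd kernel with multiplier $m_1=i\pi\,\mathrm{sgn}(q)\vartheta(q)$. Each bracket equals
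$$[\varphi'(x_j)-1]\,\tilde c(y_j-y_k)+O\big(\varepsilon\Pi(y_j-y_k)\big).$$
At distances below $\frac14$ this follows from Taylor's formula, since the poles cancel and $\varphi''=O(\varepsilon)$. At larger distances it follows from $|c'|+|c-\tilde c|\le C\Pi$. Hence, with the $n$'s evaluated on the configuration $y$,
$$|b_j|\le C\big[1+\varepsilon|n_{m_0}(y_j)|+\varepsilon|n_{m_1}(y_j)|\big].$$
Moreover $|\zeta(x_j)|\le\zeta^*(y_j)$, where $\zeta^*(y)=\max_{|x-y|\le1}|\zeta(x)|$ satisfies $\|\zeta^*\|_1\le\|\zeta\|_1+2\|\zeta'\|_1\le C$. Translation invariance of $\omega$, together with (11) and (12), now gives the last two bounds in (14).

We turn to the exact equations of motion. The local current algebra [16] and the continuity equation read
$$[\Phi(\xi),\Phi(\eta)]=i\sigma(\xi,\eta)+\frac{i\varepsilon}{\pi\lambda}\Phi(\tilde g\,\xi'-g\,\eta'),\qquad i[h,\rho(f)]=I(f').\tag{15}$$
To find the motion of the current, take $g=e^{iqx}$ with $q>0$. Then $[A_j,G(g)]=g'(x_j)A_j+Y(x_j)$, with
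$$Y(x)=\lambda\sum_k\partial_x\Delta_g(x,x_k)+\frac{1-\lambda}2g''(x)=-\frac{\pi\lambda}\varepsilon q(1+aq)e^{iqx}-\frac{2\pi\lambda}\ell\sum_{0<p<q}p\,\rho_{q-p}e^{ipx}.$$
Thus $i[h_0,I(g)]$ equals $(2\varepsilon/\pi\lambda)h_0(g')$ plus $\varepsilon^2/2\pi^2\lambda^2$ times the expression (7). Inserting (8) and symmetrizing, we obtain
$$\begin{aligned}i[h_0,I(g)]=\frac{2\varepsilon}{\pi\lambda}h_0(g')+iq\Big\{&\big[(1+aq)^2+\beta_q\big]\rho_q+\frac{2\varepsilon}\ell\sum\Big(1+aq-\frac{app'}q\Big)\rho_p\rho_{p'}\\&+\frac{4\varepsilon^2}{3\ell^2}\sum\rho_p\rho_{p'}\rho_{p''}\Big\}.\end{aligned}\tag{16}$$
The sums run over positive wave numbers adding up to $q$. The term $\beta_q=\varepsilon^2(q^2-4\pi^2/\ell^2)/12\pi^2\lambda$ comes from $\partial_2y$. Equation (16) is a finite-$N$ form of the collective-field equation of [8]. Negative $q$ follows by taking adjoints, and $I(1)$ commutes with $h_0$.

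To return to position space, choose $\vartheta=1$ on $|q|\le2\Lambda+1$. Let $F$ and $F^{(s)}$ be the fields $n_m$ with $m=\vartheta\mathbf 1_{q>0}$ and $m=qe^{-sq}\vartheta\mathbf 1_{q>0}$, respectively. Using $pp'/q=\int_0^\infty pe^{-sp}\,p'e^{-sp'}ds$, we find
$$i[h,\Phi(\xi)]=\Phi(\mathcal L\xi)+\mathcal R(g),\tag{17}$$
$$\mathcal R(g)=\frac{2\varepsilon}{\pi\lambda}h_0(g')+\rho(g_1)+4\varepsilon\,\mathrm{Re}\int dx\Big[(g'+a|\partial|g')F^2-ag'\!\int_0^\infty\!(F^{(s)})^2ds+\frac{2\varepsilon}3g'F^3\Big].$$
Here $g_1$ is $g'$ multiplied in Fourier space by $2a|q|+a^2q^2+\beta_q$. For admissible $g$ we have $\|g_1\|_1\le C\varepsilon$.

We measure these terms with the trace norm $\|X\|_*=\|\omega^{1/2}X\omega^{1/2}\|_{\rm tr}$. It is invariant under $\alpha_t$ and bounds $|\langle X\rangle|$. The Schwarz inequality gives
$$\Big\|U'\sum_jX_j^\dagger Y_j\,U\Big\|_*^2\le\Big\langle\sum_jX_j^\dagger X_j\Big\rangle_{U'^\dagger}\Big\langle\sum_jY_j^\dagger Y_j\Big\rangle_U .$$
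We apply this to $h_0(g')$, to multiplication operators split into square roots, and to
$$I(\zeta)=\frac{\varepsilon}{2\pi i\lambda}\sum_j\big[\zeta(x_j)A_j-A_j^\dagger\zeta(x_j)\big].$$
Note that $\rho(\zeta)=\int\zeta n_\vartheta$, and that the multiplier of $(1+s)F^{(s)}$ is regular uniformly in $s$. For local pairs $\zeta$, admissible $g$ and deformations $U,U'$, the bounds (14) give
$$\|U'\Phi(\zeta)U\|_*\le C\sqrt{\mathcal E},\qquad\|U'\mathcal R(g)U\|_*\le C\varepsilon\mathcal E.\tag{18}$$
These estimates replace the Tomonaga approximation, and they do not involve the volume.

To pass from $\|\cdot\|_*$ to $\|\cdot\|_\omega$, we use a smoothing argument familiar from the theory of ultraproducts [17]. Call a norm-bounded sequence $X$ *slow* if $\|\alpha_t(X)-X\|_\omega\to0$ as $t\to0$, uniformly along the sequence. Let $X_s$ be the Gaussian average of $\alpha_t(X)$ over times of width $s$. For slow $X$, the norm $\|X-X_s\|_\omega$ is uniformly small when $s$ is small.

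Shifting the Gaussian by $i/2$ gives $X_s\omega^{1/2}=\omega^{1/2}\tilde X_s$ with $\|\tilde X_s\|\le e^{1/(8s^2)}\|X\|$. Consequently
$$\|YX\omega^{1/2}\|_{\rm HS}\le\|Y\|\,\|X-X_s\|_\omega+e^{1/(8s^2)}\|X\|\,\|Y\|_\omega,$$
$$\langle X^\dagger X\rangle\le\|X\|\,\|X-X_s\|_\omega+e^{1/(8s^2)}\|X\|\,\|X\|_* .$$
The same bounds hold for adjoints. By the first, products of slow sequences are slow, and *a relation $\approx$ between bounded sequences may be multiplied on either side by a slow sequence*. By the second, *a slow $X$ with $\|X\|_*\to0$ satisfies $X\approx0$*.

Let us check that $W=W(\xi)$ is slow for admissible $\xi$. Let $E_l$ be the eigenvalues of $h$ and $p_l$ their Gibbs weights. Define the positive measure
$$\mu_X=\sum_{l,l'}(p_{l'}-p_l)(E_l-E_{l'})\,|X_{ll'}|^2\,\delta_{E_l-E_{l'}}.\tag{19}$$
The mass of $\mu_W$ is $\langle W^\dagger hW+WhW^\dagger-2h\rangle$. By (17),
$$\langle W^\dagger hW-h\rangle=\int_0^1\langle\Phi(\mathcal L\xi)+\mathcal R(g)\rangle_{W(s\xi)}\,ds .$$
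This is bounded, by (15), (18) and $\langle\Phi(\mathcal L\xi)\rangle=0$. The same holds for $-\xi$. Put $\nu=E_l-E_{l'}$, so that $p_{l'}-p_l=(p_l+p_{l'})\tanh(\nu/2)$. The inequalities $|e^{it\nu}-1|^2\le2|t\nu|$ and $|\nu|\le1+\nu\tanh(\nu/2)$ then give $\|\alpha_t(W)-W\|_\omega^2\le C|t|$.

We can now prove (3) and (4), and we do so for all admissible pairs. Put
$$X(s)=e^{is^2\sigma(\xi,\eta)/2}\,W(s\xi)W(s\eta)W\big((1-s)(\xi+\eta)\big).$$
By (15), the constant terms cancel in the derivative, leaving
$$X'(s)=-\frac{i\varepsilon}{\pi\lambda}e^{is^2\sigma/2}\int_0^sds'\,W(s\xi)W(s'\eta)\,\Phi(\tilde g\xi'-g\eta')\,W\big((s-s')\eta\big)W\big((1-s)(\xi+\eta)\big).$$
The argument of $\Phi$ is local, with bandwidth $2\Lambda$. Thus $\|X(1)-X(0)\|_*\le C\varepsilon\sqrt{\mathcal E}$ by (18). Both terms are slow, so (3) follows.

Similarly, write $\xi_t=(f_t,g_t)$. Duhamel's formula and (17) give
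$$\frac d{dt}\,\alpha_{-t}(W(\xi_t))=-i\,\alpha_{-t}\int_0^1W(s\xi_t)\,\mathcal R(g_t)\,W\big((1-s)\xi_t\big)\,ds .$$
The functions $f_t\pm g_t$ are translates of $f\pm g$, so $\xi_t$ is admissible uniformly in $t$. Hence
$$\|\alpha_t(W(\xi))-W(\xi_t)\|_*\le C\varepsilon\mathcal E\,|t|,\tag{20}$$
which proves (4).

It remains to identify the state. The link between linear dynamics, the KMS condition and Gaussian states is classical [18]. In infinite volume, however, the usual argument leaves open a random constant shift of the density. We exclude it by using admissible test functions that are not local.

Let $\zeta$ be local, and let $\eta$ be admissible with mean zero. On the strip $0\le\mathrm{Im}\,t\le1$, consider
$$\mathcal F(t)=\big\langle W(\zeta-\eta)\,\alpha_t(W(\eta))\big\rangle,\qquad\Gamma(t)=\tfrac12Q(\zeta)+Q(\zeta-\eta,\eta_t-\eta)+\tfrac i2\sigma(\zeta-\eta,\eta_t).$$
The function $\mathcal F$ is analytic and bounded by 1. The KMS condition states that $\mathcal F(t+i)=\langle\alpha_t(W(\eta))W(\zeta-\eta)\rangle$.

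On the eigenspace $\mathcal L=i\nu$, the forms $Q\pm\frac i2\sigma$ have symbols $\nu/(1-e^{-\nu})$ and $\nu/(e^\nu-1)$. Therefore $\Gamma(t+i)=\Gamma(t)-i\sigma(\zeta-\eta,\eta_t)$. For fixed real $t$, relations (3) and (4) now show that $\mathcal Fe^\Gamma$, evaluated at either $t$ or $t+i$, equals
$$\langle W(\zeta+\eta_t-\eta)\rangle\,e^{Q(\zeta+\eta_t-\eta)/2}+o(1).\tag{21}$$

We need the growth of $\Gamma$ in the strip. Put $\tau=1+|t|$ and $\hat\eta(q)=\int\eta e^{-iqx}$, so that $|\hat\eta(q)|\le\|\eta'\|_1/|q|$. The terms linear in $\zeta$ are $O(\|\eta'\|_1\tau)$, because $e^{t\mathcal L}-1=O(|q|\tau)$. The terms quadratic in $\eta$ have symbol
$$\tfrac\Omega2\big[\coth\tfrac\Omega2\,(1-\cos\Omega t)-i\sin\Omega t\big]=O\big(\min(1,q^2\tau^2)\big).$$
Since $\ell^{-1}\sum_{q\ne0}\min(q^{-2},\tau^2)\le2\tau/\pi$, we obtain $|\Gamma(t)|\le C+|t|$ whenever $\|\eta'\|_1$ is below a constant independent of $\ell$.

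Because $W(\eta)$ is slow, $\mathcal F$ is equicontinuous on the boundary lines. Every subsequence therefore has a further subsequence along which $\mathcal Fe^\Gamma$ converges locally uniformly in the closed strip. By (21), the limit extends to an entire function of period $i$, bounded by $Ce^{|\mathrm{Re}\,t|}$. Its Laurent series in $e^{2\pi t}$ can have only a constant term. Thus, *for small $\eta$, the expression (21) is asymptotically independent of $t$*.

Now let $\xi$ be local, with mean $\bar\xi$. Fix $t_0>0$ such that $t_0\Omega(q)<\pi$ for $|q|\le2\Lambda$. The multiplier $q(e^{t_0\mathcal L}-1)^{-1}$ is smooth there. Hence $\xi-\bar\xi=\eta_{t_0}-\eta$ for some $\eta$ of mean zero with $\|\eta\|_\infty\le\|\eta'\|_1\le C$.

Choose a large fixed integer $n$. Apply the preceding conclusion to $\eta/n$ and $\zeta=\bar\xi+\frac kn(\xi-\bar\xi)$, for $k=0,\dots,n-1$. This yields
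$$\langle W(\xi)\rangle=\langle e^{i\bar gJ/\lambda}\rangle\,e^{-Q(\xi)/2}+o(1).$$

The remaining factor is fixed by Galilean invariance. The boost $B=\exp(2\pi i\sum_jx_j/\ell)$ raises $J$ by 2 and commutes with $h-\pi J^2/2\lambda\ell$. Given $J$ modulo 2, the distribution of $J$ is therefore exactly proportional to $e^{-\pi J^2/2\lambda\ell}$. In particular $\langle J^2\rangle\le C\ell$.

If $\ell\to\infty$, then $|\bar g|\le C/\ell$, and both $\langle e^{i\bar gJ/\lambda}\rangle$ and $\Theta$ tend to 1. If $\ell$ stays bounded, we use $\sum_j\kappa_j\equiv\sum_nn(\kappa_n-\kappa_{n+1})$ modulo $N$. By (10), this gives $\mathrm{dist}(J,2\mathbb Z)\le2\varepsilon h_0/\pi$, whose expectation tends to zero. So $\langle e^{i\bar gJ/\lambda}\rangle=\Theta+o(1)$ in this case too. Every subsequence contains one of these two types, which proves (5). Multiplying the relations (3) and (4) and applying (5) gives (6).

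*The time window in (4) is sharp for every $\lambda$.* Fix $\ell$, and take $\xi=(\cos(2\pi x/\ell),0)$ and $t=\lambda\ell^2/4\varepsilon$. We have
$$B^\dagger hB-h=\frac{2\varepsilon}{\lambda\ell}P+\frac{2\pi}{\lambda\ell}=\frac{2\pi(J+1)}{\lambda\ell}.$$
The last form shows that $B$ is slow. The middle form shows that a boost adds a translation by $\ell/2$ during the time $t$, so
$$B^\dagger\alpha_t(W(\xi))B=\alpha_t(W(-\xi)).$$
On the other hand, conjugating $W(\xi_t)$ by $B$ only adds $(2\varepsilon g_t/\lambda\ell,0)$ to its argument. Thus $B^\dagger W(\xi_t)B\approx W(\xi_t)$ by (3) and (5). If (4) held at this $t$, we would get $W(-\xi_t)\approx W(\xi_t)$, and hence $\langle W(2\xi_t)\rangle\to1$. This contradicts (5).

The critical exponents follow from (5). Let $\chi$ be the indicator function of $[0,x]$, smoothed by a cutoff $\vartheta_0(q/\Lambda)$ with $\vartheta_0(0)=1$. For $\xi=(\pi J_0\chi,\pi\lambda M_0\chi)$, the operator $W(\xi)$ is a pair of coarse-grained vertex operators with charge and current numbers $(M_0,J_0)$. As $\ell\to\infty$,
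$$Q(\xi)\to\Big(\lambda M_0^2+\frac{J_0^2}\lambda\Big)\int_0^\infty\frac{dq}q\,\coth\frac q2\,(1-\cos qx)\,\vartheta_0(q/\Lambda)^2 .$$
For large $\Lambda$, the integral is $\ln(\Lambda\sinh\pi x)+\text{const}+o(1)$. In the original units,
$$\lim\langle W(\xi)\rangle\simeq\text{const}\cdot\Big[\Lambda\sinh\frac{\pi Tx}{v_s}\Big]^{-(\lambda M_0^2+J_0^2/\lambda)/2}.\tag{22}$$
The choices $(M_0,J_0)=(0,2n)$ and $(1,2n+\lambda)$ give the exponents found in [2] for the density and excluson correlations.

The dynamical structure factor also follows. The measure $\mu_{\rho(f)}$ in (19) is the structure factor multiplied by $\nu(1-e^{-\nu})$. For local $f$, *sound waves exhaust its sum rule*:
$$\mu_{\rho(f)}-\frac1{2\pi\lambda\ell}\sum_qq^2|\hat f(q)|^2\big(\delta_{\Omega(q)}+\delta_{-\Omega(q)}\big)\to0\quad\text{weakly}.\tag{23}$$
To see this, note that for a multiplication operator $X$ the mass of $\mu_X$ is $(\varepsilon/\pi\lambda)\langle\sum_j|\partial_jX|^2\rangle$. The two measures in (23) thus have equal mass.

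Put $\xi=(f,0)$ and $X=\rho(f)-W(s\xi)/is$. By (5) and (12), the mass of $\mu_X$ is
$$\frac\varepsilon{\pi\lambda}\Big\langle|1-W(s\xi)|^2\sum_jf'(x_j)^2\Big\rangle\le Cs^2+o(1).$$
So $\mu_{\rho(f)}$ is approximated in total variation by $s^{-2}\mu_{W(s\xi)}$ for small $s$. By (6),
$$\langle W(s\xi)^\dagger\alpha_t(W(s\xi))\rangle=e^{s^2[w(t)-w(0)]}+o(1),\qquad w(t)=Q(\xi,\xi_t)+\tfrac i2\sigma(\xi,\xi_t).$$
Multiply the Fourier transform by $s^{-2}\nu(1-e^{-\nu})$, test against a smooth function of compact support, and let $s\to0$. This gives the second measure in (23). Equality of the masses extends the convergence to bounded continuous test functions.

Finally, we add a Luttinger-type interaction of range $R$. With $r=RT/v_s$, let
$$h=h_0+h_I,\qquad h_I=\frac{\pi\lambda}{2\ell}\sum_{q\ne0}u(rq)\,|\rho_q|^2 .$$
Here $u$ is any fixed smooth even function supported in $[-1,1]$ with $\min u>-\frac18$. We assume $r\le1$ and $\varepsilon/r^2\to0$, that is,
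$$T^{-1/2}\ll R\le v_s/T .$$
*Then (3)–(6) hold for bounded times, and (23) holds, with (2) replaced by*
$$\mathcal L\xi=\big((1+u)g',f'\big),\qquad\Omega=|q|\sqrt{1+u},\qquad(\xi|\eta)=\frac1{\pi\lambda}\int\big[f(1+u)^{-1}\tilde f+g\tilde g\big],\tag{24}$$
*where $u$ acts as the multiplier $u(rq)$.*

Since $h_I$ commutes with $\rho(f)$, $P$ and $B$, only two inputs need to be checked. The first is (11). Inequality (9) with $K=1/r$ gives
$$h\ge c_0h_0-C\ell/r^2,\qquad\langle\Psi_0|h|\Psi_0\rangle\le C\ell/r^2,$$
where $c_0=1+8\min u>0$. Hence $\mathrm{Tr}\,e^{-h/2}\le e^{C\ell/r^2}$ and $\mathrm{Tr}\,e^{-h}\ge e^{-C\ell/r^2}$. The argument for (11) now applies with $\mathcal E=r^{-2}$, and $\varepsilon\mathcal E\to0$ by assumption.

The second input is the bound on the remainder. For $g=e^{iqx}$,
$$i[h_I,I(g)]=iq\,u(rq)\rho_q+\frac{iq\varepsilon}{2\ell}\sum_{\substack{p+p'=q\\p,p'\ne0}}\gamma(rp,rp')\rho_p\rho_{p'},\qquad\gamma(s,s')=\frac{su(s)+s'u(s')}{s+s'} .$$
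The first term changes $\mathcal L$ to (24). The function $\gamma$ is smooth because $su(s)$ is odd. For $|q|\le\Lambda$ we may therefore replace it in the sum by
$$\vartheta(s)\vartheta(s')\iint\hat\gamma(y,y')\,e^{isy+is'y'}dy\,dy',$$
with a fixed integrable $\hat\gamma$. The second term then adds to $\mathcal R(g)$ the operator
$$\frac\varepsilon2\iint dy\,dy'\,\hat\gamma(y,y')\int dx\,g'(x)\,n_{\vartheta(r\cdot)}(x-ry)\,n_{\vartheta(r\cdot)}(x-ry').$$

Rescaling the proof of the first bound in (14) shows that a deformation changes $n_{\vartheta(r\cdot)}$ by at most $Cr^{-1}(1+\varepsilon n_{m_0(r\cdot)})$. So (12) gives $\langle|n_{\vartheta(r\cdot)}(x)|^2\rangle_U\le C\mathcal E$, and the new term obeys (18). The symbol of $\mathcal L$ is smooth uniformly in $r\le1$, so $\xi_t$ stays admissible for bounded $t$. The rest of the proof is unchanged.

For $R\ll v_s/T$, the data (24) reduce to those of an ideal gas with
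$$\lambda_{\rm eff}=\lambda\sqrt{1+u(0)},\qquad v_{\rm eff}=v_s\sqrt{1+u(0)},$$
and (22) holds with these values. This establishes, for such interactions, the shift along the line of fixed points proposed in [2].

Three remarks are in order. 1) For local $\xi,\eta$, equation (6) gives
$$\langle W(\eta)^\dagger\alpha_t(W(\xi))W(\eta)\rangle=e^{-i\sigma(\xi_t,\eta)}\langle W(\xi)\rangle+o(1).$$
A kick of any fixed amplitude thus shifts the whole distribution of the field by an amount linear in the kick. This is a strong-coupling, thermal counterpart of the exactness of linear response in [12]. 2) The exact spectrum entered only through the crude bound (10) and its consequences. The dynamics was controlled by the factorization of $H$. 3) We have not treated mutual statistics between different momenta, or added interactions whose range is comparable to the particle spacing. Equation (22) concerns coarse-grained vertex operators. The thermal limit of the bare particle field, with its non-universal amplitudes, is not established here.

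In conclusion, the low-temperature equivalence between exclusons and Luttinger liquids holds for the microscopic density and current, at every statistics $\lambda>0$ and in arbitrarily large volume. For the ideal gas it lasts for all times short compared with $T^{-2}$. Interactions of mesoscopic range change only the sound velocity and the effective statistics.

---

[1] F. D. M. Haldane, Phys. Rev. Lett. **67**, 937 (1991); Y.-S. Wu, *ibid.* **73**, 922 (1994).

[2] Y.-S. Wu and Y. Yu, Phys. Rev. Lett. **75**, 890 (1995), cond-mat/9505033.

[3] Y.-S. Wu, Y. Yu and H.-X. Yang, Nucl. Phys. B **604**, 551 (2001), cond-mat/0002063.

[4] F. D. M. Haldane, J. Phys. C **14**, 2585 (1981); Phys. Rev. Lett. **47**, 1840 (1981).

[5] B. Sutherland, Phys. Rev. A **4**, 2019 (1971); **5**, 1372 (1972); P. J. Forrester, *Log-Gases and Random Matrices* (Princeton, 2010), Chaps. 11 and 12.

[6] D. Bernard and Y.-S. Wu, cond-mat/9404025; M. V. N. Murthy and R. Shankar, Phys. Rev. Lett. **73**, 3331 (1994).

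[7] Z. N. C. Ha, Phys. Rev. Lett. **73**, 1574 (1994); F. Lesage, V. Pasquier and D. Serban, Nucl. Phys. B **435**, 585 (1995).

[8] H. Awata, Y. Matsuo, S. Odake and J. Shiraishi, Phys. Lett. B **347**, 49 (1995); A. G. Abanov and P. B. Wiegmann, Phys. Rev. Lett. **95**, 076402 (2005).

[9] A. Imambekov, T. L. Schmidt and L. I. Glazman, Rev. Mod. Phys. **84**, 1253 (2012).

[10] K. Johansson, Bull. Sci. Math. **112**, 257 (1988); Duke Math. J. **91**, 151 (1998); H. Spohn, Markov Process. Related Fields **4**, 649 (1998); G. Lambert, Electron. J. Probab. **26**, no. 7 (2021).

[11] G. Benfatto, P. Falco and V. Mastropietro, Phys. Rev. Lett. **104**, 075701 (2010), and references therein.

[12] M. Porta, G. Scola and H. P. Singh, arXiv:2509.08665.

[13] V. B. Bulchandani and F. H. L. Essler, arXiv:2609.03018.

[14] A. Zygmund, *Trigonometric Series* (Cambridge, 1959), Chaps. VII and X.

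[15] R. L. Frank, M. Lewin, E. H. Lieb and R. Seiringer, Duke Math. J. **162**, 435 (2013).

[16] R. F. Dashen and D. H. Sharp, Phys. Rev. **165**, 1857 (1968).

[17] H. Ando and U. Haagerup, J. Funct. Anal. **266**, 6842 (2014), building on work of A. Ocneanu.

[18] F. Rocca, M. Sirugue and D. Testard, Commun. Math. Phys. **19**, 119 (1970). For KMS states of fluctuation fields in mixing systems, see D. Goderis, A. Verbeure and P. Vets, *ibid.* **128**, 533 (1990), and T. Matsui, math-ph/0202011.
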